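\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\tO}{\widetilde O}
\newcommand{\Kst}{\texorpdfstring{$K_{s,t}$}{K(s,t)}}

\title{Counting \Kst-free graphs and Sidon sets without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short entropy proofs of two recent theorems of Yang: for fixed
\(2\le s\le t\) there are at most
\(2^{(\frac12(t-s+1)^{1/s}+o(1))n^{2-1/s}}\) labelled \(K_{s,t}\)-free
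graphs on \(n\) vertices, and \([n]\) has
\(2^{(\frac12\log_25+o(1))\sqrt n}\) Sidon subsets. In place of container
and supersaturation theorems, we use one probability distribution on the
family being counted, chosen to maximize a penalized entropy. The proofs
are self-contained, and a single argument covers all \(s\) and \(t\).
\end{abstract}

\section{Introduction}\label{sec:intro}

A family defined by forbidding certain configurations contains all
subsets of its largest member, and this bounds its size from below. The
standard source of upper bounds is the container method of Balogh, Morris
and Samotij~\cite{bms} and Saxton and Thomason~\cite{st}, which grew out
of an argument of Kleitman and Winston~\cite{kw}. For sparse objects, such
as \(C_4\)-free graphs and Sidon sets, the method in its usual form loses
a constant factor in the exponent.

Yang recently overcame this loss, first for \(C_4\)-free
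graphs~\cite{yangc4} and then for \(K_{s,t}\)-free graphs and Sidon
sets~\cite{yang}. The proofs build containers in two stages, withhold the
heavily overlapping configurations from the second stage, and use these
configurations afterwards to divide each container into parts.

Here we reprove both main theorems of~\cite{yang} by a simpler route. We
pass to a random member of the family that has nearly full entropy and
whose elements are nearly uncorrelated with any statistic that can be
estimated from a small sample. Section~\ref{sec:entropy} establishes this
and draws the consequences we need. Sections~\ref{sec:kst}
and~\ref{sec:sidon} treat graphs and Sidon sets, and can be read in either
order. The upper bounds use only the basic properties of entropy, Pinsker's
inequality, and the estimate \(\ex(n,K_{s,t})=O(n^{2-1/s})\) of
K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}.

Logarithms are binary and \(n\) is large. We write \(\tO(f)\) for a
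quantity that is at most \(f\) times a fixed power of \(\log n\), and
\(x_+\) for \(\max\{x,0\}\). Implied constants may depend on \(s\) and
\(t\).

\subsection{\Kst-free graphs}

Let \(F_{s,t}(n)\) count the \(K_{s,t}\)-free graphs with vertex set
\([n]\). Kleitman and Winston~\cite{kw} for \(s=t=2\), and Balogh and
Samotij~\cite{bs} in general, showed that
\(\log F_{s,t}(n)=O(n^{2-1/s})\); Morris and Saxton~\cite{ms} gave a proof
by containers. The constant in the next theorem is the one in F\"uredi's
upper bound~\cite{furedi} for \(\ex(n,K_{s,t})\).

\begin{theorem}[Yang~\cite{yang}]\label{thm:kst}
If \(2\le s\le t\) are fixed, then
\[
  \log F_{s,t}(n)\le\Bigl(\tfrac12(t-s+1)^{1/s}+o(1)\Bigr)n^{2-1/s}.
\]
\end{theorem}

The constructions of F\"uredi~\cite{furedilower} and Brown~\cite{brown}
show that equality holds for \(K_{2,t}\) and \(K_{3,3}\).

\subsection{Sidon sets}

A set of integers is \emph{Sidon} if no two different pairs \(a\le b\) of
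its elements have the same sum. Cameron and Erd\H{o}s~\cite{ce} raised the
problem of estimating the number \(F(n)\) of Sidon subsets of \([n]\).
Kohayakawa, Lee, R\"odl and Samotij~\cite{klrs} showed that
\(\log F(n)=O(\sqrt n)\), and Saxton and Thomason~\cite{stonline} found
the construction that gives the lower bound in the following theorem.

\begin{theorem}[Yang~\cite{yang}]\label{thm:sidon}
We have \(\log F(n)=\bigl(\frac12\log5+o(1)\bigr)\sqrt n\).
\end{theorem}

\subsection{Outline of the proofs}

Let \(X\) be a random member of the family, with indicator variables
\(X_e\). We choose its law to maximize
\(H(X)-(\log n)^{-2}\sum_eH(X_e)\). Maximality yields a covariance
inequality (Lemma~\ref{lem:cov}), which we use twice. It shows that the
elements of small probability can be ignored, and that each of the
remaining elements, with few exceptions, is influenced by only a small set
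of points. Forbidden configurations among the remaining elements must
therefore come from \emph{popular} coincidences: two vertices with many
common neighbours, or a sum or difference with many representations. We
group the elements linked by such coincidences into parts, which \(X\)
essentially meets at most once. A weighted version of the classical
extremal argument then bounds \(\sum_P\sqrt{|P|}\) over the parts \(P\),
and this sum controls \(H(X)\).

Popular coincidences, parts, short pairs, square-root weights and the
reduction to matchings are all Yang's ideas~\cite{yangc4,yang}. What we
remove is the machinery around them. We need neither the container theorem
of Morris and Saxton, nor the container lemma of Campos and
Samotij~\cite{cs}, nor an iteration of containers for Sidon sets. The
deletion procedures that control maximum degrees and partners become
unnecessary, as do the bipartite hosts, random projections and Shearer's
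inequality used in~\cite{yang} for \(s\ge3\). We also shorten the proof of
the bound on matchings that~\cite{yang} imports from~\cite{yangc4}.

Reducing correlations at a small cost in entropy is a well-known idea; see
Montanari~\cite{montanari}, Raghavendra and Tan~\cite{rt} and
Eldan~\cite{eldan}. The work closest to Section~\ref{sec:entropy} is that
of Kozma and Samotij~\cite{ks}, who use it to obtain a probabilistic
analogue of the container lemma. Inequality~\eqref{eq:stable} is related to
entropic independence~\cite{ajkpv}, and Lemma~\ref{lem:container} resembles
the cover and hard-core forms of the container lemma in~\cite{cs}.
Lemma~\ref{lem:parts} uses the ball-growing technique of
Awerbuch~\cite{awerbuch}.

\section{Entropy in place of containers}\label{sec:entropy}

Let \(\Omega\) be either the set of pairs in \([n]\), with
\(m=n^{2-1/s}\), or the set of points of \([n]\), viewed as one-element
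sets, with \(m=\sqrt n\). Let \(\cF\) be a nonempty family of subsets of
\(\Omega\), each of size \(O(m)\). Fix positive integers \(r\) and \(K\),
and put
\[
  c=\frac1{2r+2},\qquad \gamma=(\log n)^{-K},\qquad
  M=\bigl\lceil2^{\sqrt{\log n}}\bigr\rceil,\qquad
  L=\bigl\lceil(\log n)^{1/3}\bigr\rceil.
\]
Then \(M\) exceeds every fixed power of \(\log n\), while \(M^L=n^{o(1)}\).

For a random set \(X\), let \(X_e\) be the indicator of \(e\in X\), and let
\(p_e=\E X_e\). If \(X\) lies in a fixed set of at most \(N\) elements and
\(\E|X|\le x\le N\), then concavity gives
\begin{equation}\label{eq:entropy}
  H(X)\le\sum_eH(X_e)\le\sum_ep_e\log(4/p_e)\le x\log(4N/x).
\end{equation}

\subsection{The distribution}

\begin{lemma}\label{lem:stable}
There is a random member \(X\) of \(\cF\) such that
\(H(X)\ge\log|\cF|-o(m)\) and, for every finite-valued random variable
\(Y\) coupled with \(X\),
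\begin{equation}\label{eq:stable}
  \sum_{e\in\Omega}I(X_e;Y)\le(\log n)^2\,I(X;Y).
\end{equation}
\end{lemma}

\begin{proof}
By compactness, some law on \(\cF\) maximizes
\(H(X)-(\log n)^{-2}\sum_eH(X_e)\). The subtracted term is always
\(O(m/\log n)\) by~\eqref{eq:entropy}, so comparison with the uniform law
proves the first assertion. Each conditional law of \(X\) given \(Y\) is
also a law on \(\cF\). Averaging over the values of \(Y\), we get
\[
  H(X\mid Y)-(\log n)^{-2}\sum_eH(X_e\mid Y)
  \le H(X)-(\log n)^{-2}\sum_eH(X_e),
\]
which is~\eqref{eq:stable}.
\end{proof}

Fix this \(X\). We say that a random variable or an event is \emph{seen
from} a set \(A\subseteq[n]\) if it is determined by
\(\{e\in X:e\cap A\ne\varnothing\}\).

\begin{lemma}\label{lem:cov}
For each \(e\in\Omega\), let \(W_e=\sum_AW_{e,A}\), where \(A\) runs over
the subsets of \([n]\) of size at most \(r\), and \(W_{e,A}\ge0\) is seen
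from \(A\). Let \(\Delta>0\) and \(0<\theta\le1\), and suppose that always
\[
  W_e\le\Delta\qquad\text{and}\qquad
  \sum_{A\ni v}W_{e,A}\le\theta\Delta\quad\text{for every }v\in[n].
\]
Then \(\sum_e|\Cov(X_e,W_e)|=O(\theta^c\Delta m\log^2n)\).
\end{lemma}

\begin{proof}
Assume \(\Delta=1\), and let \(\varepsilon=\theta^{1/(r+1)}\). Form
\(R\subseteq[n]\) by taking each point with probability \(\varepsilon\),
independently of the others and of \(X\). Let \(Y\) consist of \(R\) and
the members of \(X\) that meet \(R\). Then
\[
  I(X;Y)\le H(Y\mid R)\le2\varepsilon\sum_eH(X_e)=O(\varepsilon m\log n).
\]
The variable \(\sum_{A\subseteq R}\varepsilon^{-|A|}W_{e,A}\) is a function
of \(Y\). Given \(X\), its mean is \(W_e\) and its variance is at most
\[
  \varepsilon^{-r}\sum_{A\cap A'\ne\varnothing}W_{e,A}W_{e,A'}
  \le r\theta\varepsilon^{-r}=r\varepsilon.
\]
Let \(W'_e\) be the minimum of this variable and \(1\). Then
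\(\E(|W_e-W'_e|\mid X)\le\sqrt{r\varepsilon}\), and so
\[
  |\Cov(X_e,W_e-W'_e)|\le\sqrt{r\varepsilon}\;\E|X_e-p_e|
  \le2p_e\sqrt{r\varepsilon}.
\]
If \(p_e>0\), the relative entropy of the law of \(Y\) given \(X_e=1\) with
respect to the law of \(Y\) is at most \(I(X_e;Y)/p_e\). Since \(W'_e\) is
a function of \(Y\) with values in \([0,1]\), Pinsker's inequality gives
\[
  |\Cov(X_e,W'_e)|=p_e\bigl|\E(W'_e\mid X_e=1)-\E W'_e\bigr|
  \le\sqrt{p_eI(X_e;Y)}.
\]
Sum both estimates over \(e\). By the Cauchy--Schwarz inequality
and~\eqref{eq:stable}, the total is \(O(\sqrt\varepsilon\,m\log^2n)\), and
\(\sqrt\varepsilon=\theta^c\).
\end{proof}

\subsection{Elements with few influences}

Call \(e\in\Omega\) \emph{light} if \(p_e<\gamma\). In both applications we
shall use Lemma~\ref{lem:cov} to verify that
\begin{equation}\label{eq:light}
  \sum_{e\text{ light}}p_e=O(m/\log^2n).
\end{equation}

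\begin{lemma}\label{lem:container}
Assume~\eqref{eq:light}. There are a set \(C\subseteq\Omega\) and, for
\(e\in C\), sets \(e\subseteq D(e)\subseteq[n]\) of size \(O(M)\), such
that:
\begin{enumerate}
\item[(a)] no element of \(C\) is light, \(|C|=\tO(m)\), and
\(H(X\setminus C)=o(m)\);
\item[(b)] if \(j\le r\) and \(e_1,\dots,e_j\in C\) satisfy
\(e_i\not\subseteq D(e_k)\) whenever \(i<k\), then
\[
  \Prob(e_1,\dots,e_j\in X)\ge\gamma^j/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a set \(A\) of at most \(r\) points \emph{influences} \(e\) if the
indicator of some event seen from \(A\) has covariance at most
\(-\gamma^r/(2r)\) with \(X_e\). Call \(e\) \emph{bad} if it is influenced
by \(M\) pairwise disjoint sets. For bad \(e\), let \(W_e\) be the average
of the \(M\) corresponding indicators, and let \(W_e=0\) otherwise.
Lemma~\ref{lem:cov}, with \(\Delta=1\) and \(\theta=1/M\), shows that there
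are \(\tO(M^{-c}m)\) bad elements. Let \(C\) consist of the elements that
are neither light nor bad. Then \(|C|\le\E|X|/\gamma\) and
\(\E|X\setminus C|=O(m/\log^2n)\), so (a) follows from~\eqref{eq:entropy}.

For \(e\in C\), take a maximal family of pairwise disjoint sets influencing
\(e\), and let \(D(e)\) be their union together with \(e\). No set disjoint
from \(D(e)\) influences \(e\). In (b), the event
\(\{e_1,\dots,e_{k-1}\in X\}\) is seen from a set of fewer than \(r\)
points outside \(D(e_k)\). Hence
\[
  \Prob(e_1,\dots,e_k\in X)\ge
  \gamma\,\Prob(e_1,\dots,e_{k-1}\in X)-\gamma^r/(2r),
\]
and by induction
\(\Prob(e_1,\dots,e_j\in X)\ge\gamma^j-j\gamma^r/(2r)\ge\gamma^j/2\).
\end{proof}

Let \(\eta=(\log n)^{-1/4}\). As \(|C|=\tO(m)\),
inequality~\eqref{eq:entropy} shows that
\begin{equation}\label{eq:cheap}
  \text{a random subset of \(C\) of expected size \(O(\eta m)\) has
  entropy \(o(m)\).}
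\end{equation}

\subsection{Parts}

Two distinct vertices of a graph form a \emph{short pair} if their distance
is at most \(2L\). The next lemma holds for any random set.

\begin{lemma}\label{lem:parts}
Let \(X\) be a random set of vertices of a graph \(\Gamma\), with
\(\E|X|=O(m)\) and \(p_e\ge\gamma\) for every vertex \(e\). Suppose that
the expected number of short pairs in \(X\) is \(O(\eta m)\). Then there
are disjoint sets of vertices, called \emph{parts}, such that any two
vertices of a part form a short pair and no edge joins different parts.
Moreover, there is a random set \(X^*\subseteq X\), with
\(\E|X\setminus X^*|=O(\eta m)\), whose elements lie in distinct parts.
\end{lemma}

\begin{proof}
Write \(p(B)=\sum_{e\in B}p_e\). While vertices remain, pick one, and let
\(B_i\) be the ball of radius \(i\) around it in the remaining graph. If
\(p(B_{i+1})\le(1+\eta)p(B_i)\) for some \(0\le i<L\), make \(B_i\) a part
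and remove \(B_{i+1}\). Otherwise \(p(B_L)\ge(1+\eta)^L\gamma\ge2\), and we
remove \(B_L\) without creating a part. The parts clearly have the two
stated properties.

Steps of the first kind discard vertices of total weight at most
\(\eta\,\E|X|\). In a step of the second kind,
\[
  p(B_L)\le2\bigl(p(B_L)-1\bigr)\le2\,\E\binom{|X\cap B_L|}2.
\]
These balls are disjoint and every pair within one of them is short, so
their total weight is \(O(\eta m)\). Let \(X^*\) consist of the elements of
\(X\) that lie in a part and in no short pair contained in \(X\).
\end{proof}

\section{\Kst-free graphs}\label{sec:kst}

In this section we prove Theorem~\ref{thm:kst}. Put
\[
  \mu=t-s+1,\qquad d=n^{1-1/s},\qquad \delta=d/\log^2n,
\]
and apply Section~\ref{sec:entropy} with \(m=nd\), \(r=st\) and \(K=2s\).
Note that \(nd^s=n^s\). Graphs are identified with their edge sets, and
\(N_G(U)\) is the set of common neighbours of \(U\) in \(G\).

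\subsection{Reduction to graphs of large minimum degree}

Given a \(K_{s,t}\)-free graph, repeatedly delete all edges at a vertex
whose degree is positive but less than \(\delta\). At most \(n\delta\)
edges are deleted, so the deleted edges and the final set \(V_0\) of
non-isolated vertices can be specified in \(2^{o(m)}\) ways. It therefore
suffices to fix \(V_0\) and bound the size of the family \(\cF\) of
\(K_{s,t}\)-free graphs in which the vertices of \(V_0\) have degree at
least \(\delta\) and all others are isolated.

Let \(G\in\cF\), and let \(J\) be a set of \(j\in\{1,2\}\) vertices. Each
vertex of \(N_G(J)\) is a common neighbour of at least
\(\binom{\lceil\delta\rceil-j}{s-j}\) of the \(s\)-sets containing \(J\),
and each of these sets has fewer than \(t\) common neighbours. Thus
\(|N_G(J)|=\tO((n/d)^{s-j})\); that is,
\begin{equation}\label{eq:degrees}
  |N_G(b)|=\tO(d)\qquad\text{and}\qquad
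  |N_G(\{b,b'\})|=\tO(d^2/n)\quad(b\ne b').
\end{equation}
Let \(X\) be the random member of \(\cF\) from Lemma~\ref{lem:stable}. Our
task is to show that \(H(X)\le(\frac12\mu^{1/s}+o(1))m\).

\subsection{Light edges}

A vertex \(u\) has fewer than \(t\) neighbours in the common neighbourhood
of \(s-1\) other vertices. If the light pairs from \(u\) to this set had
substantial total probability, we could find \(t\) such neighbours one at a
time. The next proof makes this precise.

\begin{lemma}\label{lem:kst-light}
The random graph \(X\) satisfies~\eqref{eq:light}.
\end{lemma}

\begin{proof}
Let \(q_{ub}=p_{ub}\) if \(ub\) is a light pair, and \(q_{ub}=0\) otherwise.
For a vertex \(u\) and an \((s-1)\)-set \(U\not\ni u\), let
\[
  \lambda(u,U)=\sum_{b\in N_X(U)}q_{ub},\qquad
  \xi(u,U)=\bigl|\{b\in N_X(U):ub\text{ is a light edge of }X\}\bigr|.
\]
Call \((u,U)\) \emph{rich} if \(\lambda(u,U)\ge2t\gamma\); this event is
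seen from \(U\). Write \((\xi)_j=\xi(\xi-1)\cdots(\xi-j+1)\) and
\(\sigma_j=\E\sum_{\text{rich}}(\xi)_j\). Since \(\xi<t\), we have
\(\sigma_t=0\).

Fix \(0\le j<t\). For an ordered light pair \((u,b)\), let \(W_{u,b}\)
count the tuples \((U,b_1,\dots,b_j)\) such that \((u,U)\) is rich,
\(b,b_1,\dots,b_j\) are distinct vertices of \(N_X(U)\), and each \(ub_i\)
is a light edge of \(X\). Whether a tuple is counted is seen from
\(U\cup\{b_1,\dots,b_j\}\). Each \(U\) occurs in at most \(t^j\) counted
tuples, and \(U\subseteq N_X(b)\), so \(W_{u,b}=\tO(d^{s-1})\)
by~\eqref{eq:degrees}. A given vertex \(v\) belongs to \(U\) in
\(\tO(d^{s-2})\) counted tuples. It equals some \(b_i\) in
\(\tO((d^2/n)^{s-1})=\tO(d^{s-2})\) counted tuples, since then
\(U\subseteq N_X(\{b,v\})\).

Apply Lemma~\ref{lem:cov} to \(W_{u,b}+W_{b,u}\), and to \(0\) for pairs
that are not light, with \(\Delta=\tO(d^{s-1})\) and \(\theta=1/d\). This
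gives
\[
  \sum_{(u,b)}q_{ub}\,\E W_{u,b}
  \le\sum_{(u,b)}\E(X_{ub}W_{u,b})+\tO(n^sd^{-c})
  =\sigma_{j+1}+\tO(n^sd^{-c}).
\]
The left side is at least \(\E\sum_{\text{rich}}(\xi)_j(\lambda-j\gamma)\).
Hence
\[
  t\gamma\,\sigma_j\le\tfrac12\,\E\sum_{\text{rich}}(\xi)_j\,\lambda
  \le\sigma_{j+1}+\tO(n^sd^{-c}).
\]
Descending from \(\sigma_t=0\), we find that every \(\sigma_j\) is
\(\tO(n^sd^{-c})\), and the case \(j=0\) gives the same bound for
\(\E\sum_{\text{rich}}\lambda\). The remaining \((u,U)\) have
\(\lambda<2t\gamma\), so
\[
  \E\sum_{(u,b)}q_{ub}\binom{|N_X(b)\setminus\{u\}|}{s-1}
  =\E\sum_{(u,U)}\lambda(u,U)=O(\gamma n^s).
\]
If \(q_{ub}>0\), then \(b\in V_0\), so \(b\) always has degree at least
\(\delta\). Therefore
\(\sum q_{ub}=O(\gamma n^s/\delta^{s-1})=O(m/\log^2n)\).
\end{proof}

\subsection{Partners and parts}

Take the graph \(C\) and the sets \(D(ub)\) from
Lemma~\ref{lem:container}. Since \(p_e\ge\gamma\) on \(C\), all degrees in
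\(C\) are \(\tO(d)\) by~\eqref{eq:degrees}. Two distinct vertices are
\emph{partners} if they have at least \(d/M^2\) common neighbours in \(C\).

\begin{lemma}\label{lem:partners}
Every vertex has \(\tO(M^3)\) partners.
\end{lemma}

\begin{proof}
Let \(b'\) be a partner of \(b\). If \(u\in N_C(\{b,b'\})\) and
\(b'\notin D(ub)\), then \(u\in N_X(\{b,b'\})\) with probability at least
\(\gamma^2/2\), by Lemma~\ref{lem:container}(b). By~\eqref{eq:degrees},
there are only \(\tO(d^2/n)=o(d/M^2)\) such \(u\). So \(b'\in D(ub)\) for
at least \(d/(2M^2)\) vertices \(u\in N_C(b)\), whereas
\(\sum_{u\in N_C(b)}|D(ub)|=\tO(dM)\).
\end{proof}

Each edge \(ub\) of \(C\) gives two \emph{arcs}, \((u,b)\) and \((b,u)\).
Let \(\Gamma\) be the graph on the arcs in which \((u,b)\) is joined to
\((u,b')\) whenever \(b\) and \(b'\) are partners. In a short pair
\(\{(u,b),(u,b')\}\), the vertex \(b'\) is reached from \(b\) in at most
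\(2L\) steps between partners, so given \(b\) it has \(n^{o(1)}\) possible
values. By~\eqref{eq:degrees}, the arcs of \(X\cap C\) thus include at most
\(d^2n^{o(1)}=O(\eta m)\) short pairs, and Lemma~\ref{lem:parts} applies to
this random set of arcs.

The arcs in a part have a common first vertex \(u\). We call it a
\emph{part at \(u\)}, regard it as a subset of \(N_C(u)\), and write
\(\cP_u\) for the family of these parts. Every part has size \(n^{o(1)}\),
and vertices in different parts at \(u\) are not partners. Call a graph
\(G\subseteq C\) \emph{compatible} if, for every \(u\), the neighbours of
\(u\) in \(G\) lie in distinct parts at \(u\). Keeping the edges both of
whose arcs are retained in Lemma~\ref{lem:parts}, we obtain a compatible
random graph \(X^*\subseteq X\cap C\) with
\(\E|(X\cap C)\setminus X^*|=O(\eta m)\).

Let \(\Phi_u=\sum_{P\in\cP_u}\sqrt{|P|}\), and call \(u\) \emph{heavy} if
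\(\Phi_u>(\mu^{1/s}+1/\log n)d\). The theorem follows from two estimates,
proved in the next two subsections.

\begin{proposition}\label{prop:heavy}
A compatible \(K_{s,t}\)-free graph has \(O(m/\log^2n)\) edges at heavy
vertices.
\end{proposition}

\begin{proposition}[Yang~\cite{yangc4}]\label{prop:matchings}
The number \(Z(G)\) of matchings of a simple graph \(G\), the empty one
included, satisfies \(\log Z(G)\le\frac12\sum_v\sqrt{\deg v}\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:kst} assuming the propositions]
Delete from \(X^*\) the edges at heavy vertices, leaving \(X^\circ\). By
Lemma~\ref{lem:container}(a), Proposition~\ref{prop:heavy}
and~\eqref{eq:cheap},
\[
  H(X)\le H(X\setminus C)+H\bigl((X\cap C)\setminus X^\circ\bigr)
  +H(X^\circ)=H(X^\circ)+o(m).
\]
Form a graph whose vertices are the parts at non-heavy vertices, joining a
part \(P\) at \(u\) to a part \(P'\) at \(b\) if \(b\in P\) and
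\(u\in P'\). This graph is simple, \(P\) has degree at most \(|P|\), and
different values of \(X^\circ\) correspond to different matchings in it.
Hence
\[
  H(X^\circ)\le\tfrac12\sum_{u\text{ not heavy}}\Phi_u
  \le\bigl(\tfrac12\mu^{1/s}+o(1)\bigr)m.\qedhere
\]
\end{proof}

\subsection{A weighted F\"uredi bound}

For an \(s\)-set \(U\), let \(N^*(U)\) be the set of vertices that lie in a
part at every \(u\in U\). Divide \(N^*(U)\) into \emph{classes}, placing
two vertices in the same class if they share a part at every \(u\in U\).
Vertices in different classes are not partners. Let \(g(U)\) be the number
of classes, and let \(x(U)=(g(U)-t+1)_+\).

\begin{lemma}\label{lem:classes}
We have \(\sum_Ux(U)=\tO(n^s/M)\).
\end{lemma}

\begin{proof}
Call \(b\in N^*(U)\) \emph{exceptional} for \(U\) if, for some \(u\in U\),
the set \(D(ub)\) contains a vertex of \(U\setminus\{u\}\), or a vertex of
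\(N^*(U)\setminus\{b\}\) that is not a partner of \(b\). Suppose that \(t\)
different classes contain unexceptional vertices, and let \(B\) consist of
one such vertex from each. Then \(D(ub)\cap(U\cup B)=\{u,b\}\) for all
\(u\in U\) and \(b\in B\). By Lemma~\ref{lem:container}(b), \(X\) contains
all \(st\) edges between \(U\) and \(B\) with positive probability, which
is impossible. So \(x(U)\) is at most the number of exceptional vertices
for \(U\).

To count the exceptional pairs \((U,b)\), choose the arc \((u,b)\) and the
offending vertex of \(D(ub)\), in \(\tO(ndM)\) ways. The rest of \(U\) can
then be chosen in \(\tO(d^{s-2})\) ways in the first case, and in at most
\((d/M^2)^{s-1}\) ways in the second. Both numbers are at most
\(d^{s-1}/M^2\), so the total is \(\tO(nd^s/M)\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Let \(G\) be the graph. Following F\"uredi~\cite{furedi}, fix an
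\((s-2)\)-set \(T\), which is empty if \(s=2\), and let \(S_T\) be the set
of heavy vertices adjacent in \(G\) to all of \(T\). For \(u\in S_T\), put
\(w_u(b)=|P|^{-1/2}\) if \(b\) lies in a part \(P\) at \(u\) that misses
\(T\), and \(w_u(b)=0\) otherwise. Then
\(\sum_bw_u(b)\ge\Phi_u-n^{o(1)}\).

Let \(U\subseteq S_T\) be an \(s\)-set. As \(G\) is compatible, the
vertices of \(T\) lie in \(s-2\) different classes of \(N^*(U)\). The
product \(\prod_{u\in U}w_u(b)\) vanishes on these classes and outside
\(N^*(U)\), and its sum over any other class \(Q\) is at most
\(|Q|^{1-s/2}\le1\). Therefore
\[
  \sum_b\prod_{u\in U}w_u(b)\le g(U)-(s-2)\le\mu+x(U).
\]
Let \(y_b=\sum_{u\in S_T}w_u(b)\) and \(x_T=\sum_{U\subseteq S_T}x(U)\).
Choosing \(s\) distinct vertices of \(S_T\) in turn, and using
\(w_u(b)\le1\), we see that
\[
  \sum_b(y_b-s)_+^s\le s!\sum_b\sum_{U\subseteq S_T}\prod_{u\in U}w_u(b)
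  \le\mu|S_T|^s+s!\,x_T.
\]
H\"older's inequality now gives
\[
  |S_T|\Bigl(\mu^{1/s}d+\frac d{\log n}-n^{o(1)}\Bigr)\le\sum_by_b
  \le sn+d\Bigl(\mu^{1/s}|S_T|+(s!\,x_T)^{1/s}\Bigr),
\]
so \(|S_T|=\tO(n^{1/s}+x_T^{1/s})\).

Each \(s\)-set has fewer than \(t\) common neighbours in \(G\), and hence
lies in \(O(1)\) of the sets \(S_T\). Thus \(\sum_Tx_T=\tO(n^s/M)\) by
Lemma~\ref{lem:classes}. Summing over the at most \(n^{s-2}\) sets \(T\),
and using H\"older's inequality again, we obtain
\[
  \sum_{u\text{ heavy}}\binom{\deg_Gu}{s-2}=\sum_T|S_T|
  =\tO\bigl(nd^{s-2}M^{-1/s}\bigr).
\]
So only \(\tO(nM^{-1/s})\) heavy vertices have degree at least \(\delta\)
in \(G\), and each of them has degree \(\tO(d)\). The other heavy vertices
meet at most \(n\delta\) edges.
\end{proof}

\subsection{Matchings}

We use the induction and the case division of~\cite{yangc4}, with the
function \(2^{\sqrt k}\) replaced by a linear one. The main step then
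reduces to the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Proposition~\ref{prop:matchings}]
Let \(\kappa=0.66\), \(\alpha_0=1\), and \(\alpha_k=\sqrt{2+\kappa(k-1)}\)
for \(k\ge1\). Then \(\alpha_k^2\le2^{\sqrt k}\): this is a direct check
for \(k\le4\), and for \(z\ge4\) the derivative of \(2^{\sqrt z}\) is at
least \(\ln2>\kappa\). It thus suffices to prove that
\(Z(G)\le\pi(G):=\prod_v\alpha_{\deg v}\). The ratios
\(\beta_k=\alpha_{k-1}/\alpha_k<1\) increase with \(k\), and
\begin{equation}\label{eq:numerics}
  \beta_2^3<0.653<\kappa,\qquad \beta_3^4<0.643<\kappa,\qquad
  \beta_3^2/\alpha_2<0.492<\tfrac12.
\end{equation}

We induct on the number of edges, and may assume that \(G\) is connected
and has an edge. The values of \(Z\) on paths \((2,3,5,\dots)\) and on
cycles \((4,7,11,\dots)\) obey the Fibonacci recurrence. As
\(1+\alpha_2\le\alpha_2^2\), these cases follow from \(2\le\alpha_1^2\),
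\(3\le\alpha_1^2\alpha_2\), \(4\le\alpha_2^3\) and \(7\le\alpha_2^4\). A
star with \(k\ge3\) edges has \(Z=k+1\le2^{(k+1)/2}\le\pi\).

In any other case, take a vertex \(u\) of maximum degree \(k\ge3\), and a
neighbour \(v\) of \(u\) whose degree \(l\ge2\) is as large as possible.
Let \(\tau\) be the product of \(\beta_{\deg w}\) over all edges joining
\(\{u,v\}\) to an outside vertex \(w\). By induction,
\[
  Z(G)=Z(G-uv)+Z(G-u-v)
  \le\frac{\alpha_{k-1}\alpha_{l-1}+\tau}{\alpha_k\alpha_l}\,\pi(G).
\]
Since \(\alpha_j^2=\alpha_{j-1}^2+\kappa\) for \(j\ge2\), the
Cauchy--Schwarz inequality gives
\(\alpha_k\alpha_l\ge\alpha_{k-1}\alpha_{l-1}+\kappa\). So we are done if
\(\tau\le\kappa\).

For \(j\ge3\), Bernoulli's inequality gives
\(\beta_j^{-(j-1)}\ge1+\frac{\kappa(j-1)}{2(2+\kappa(j-2))}\ge\beta_3^{-2}\).
Hence, if \(l\ge3\), then
\(\tau\le\beta_l^{k-1}\beta_k^{l-1}\le\beta_l^{l-1}\beta_k^{k-1}
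\le\beta_3^4<\kappa\). If \(l=2\), then \(\tau\le\beta_2^3<\kappa\), unless
\(k=3\) and the other neighbour \(w\) of \(v\) also has degree \(3\). In
that last case, deleting a vertex of degree \(2\) from a subgraph of \(G\)
at least halves \(\pi\), by~\eqref{eq:numerics}. Both \(u\) and \(w\) have
degree \(2\) in \(G-v\), so
\[
  Z(G)=Z(G-v)+Z(G-v-u)+Z(G-v-w)
  \le\bigl(\tfrac12+\tfrac14+\tfrac14\bigr)\pi(G).\qedhere
\]
\end{proof}

\section{Sidon sets}\label{sec:sidon}

In this section we prove Theorem~\ref{thm:sidon}. The lower bound is from
Saxton and Thomason~\cite{stonline}. For every prime \(q\),
Ruzsa~\cite{ruzsa} constructed a set of \(q-1\) residues that is Sidon
modulo \(q(q-1)\). If \(4q(q-1)\le n\), each residue has at least four
lifts in \([n]\), and taking at most one lift of each produces a Sidon set.
Hence \(F(n)\ge5^{q-1}\), and the prime number theorem allows
\(q=(\frac12+o(1))\sqrt n\).

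For the upper bound, let \(\cF\) be the family of Sidon subsets of \([n]\).
In a Sidon set, each nonzero difference is represented by at most one
ordered pair and each sum by at most two. In particular, the members of
\(\cF\) have size \(O(\sqrt n)\). Apply Section~\ref{sec:entropy} with
\(m=\sqrt n\), \(r=4\) and \(K=100\), so that \(c=1/10\), and take \(X\)
from Lemma~\ref{lem:stable}.

\subsection{Light elements}

\begin{lemma}\label{lem:sidon-light}
The random set \(X\) satisfies~\eqref{eq:light}.
\end{lemma}

\begin{proof}
Let \(q_x=p_x\) for light \(x\in[n]\), let \(q_x=0\) for all other
integers, and put \(Q=\sum_xq_x=O(m)\). Let \(\sum^*\) denote summation
over the solutions of \(x-a=y-b\ne0\) in which \(a\ne b\) and \(x,y\) are
light. Since \(X\) is Sidon, \(\sum^*X_aX_bX_xX_y=0\). We replace \(X_x\)
by \(q_x\), and then \(X_y\) by \(q_y\).

With \(x\) fixed, let \(W_x=\sum^*X_aX_bX_y\). Prescribing one of
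\(a,b,y\) prescribes the sum or the nonzero difference of the other two.
So each point occurs in at most four nonzero terms, and
Lemma~\ref{lem:cov} applies with \(\Delta=O(m)\) and \(\theta=O(1/m)\).

With \(y\) fixed, let \(W_y=\sum^*X_aX_bq_x\), where each term is seen from
\(\{a,b\}\). Different pairs \((a,b)\) in \(X\) give different \(x\), so
\(W_y\le Q\), and the terms in which a given point is \(a\) or \(b\) add up
to at most \(2\gamma|X|\). So Lemma~\ref{lem:cov} applies with
\(\Delta=O(m)\) and \(\theta=O(\gamma)\). The two applications together
give
\[
  \E\sum\nolimits^*X_aX_bq_xq_y=O(\gamma^{1/10}n\log^2n)=O(n/\log^8n).
\]

On the other hand, let \(\lambda_h=\sum_aX_aq_{a+h}\) for \(|h|<n\). Then
\(\sum_h\lambda_h=|X|Q\), so \(\sum_h\lambda_h^2\ge|X|^2Q^2/(2n)\). When we
expand \(\sum_h\lambda_h^2\), we obtain \(\sum^*X_aX_bq_xq_y\) and the
terms with \(a=b\) or \(h=0\), which total \(O(\gamma n)\). Since
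\(\E|X|^2\ge Q^2\), it follows that \(Q^4/n=O(n/\log^8n)\), as required.
\end{proof}

\subsection{Popular sums and differences}

Take \(C\) and the sets \(D(x)\) from Lemma~\ref{lem:container}. A sum, or
a nonzero difference, is \emph{popular} if it is represented by at least
\(m/M^2\) ordered pairs \((x,y)\in C^2\).

A pair with \(y\notin D(x)\) lies in \(X\) with probability at least
\(\gamma^2/2\), so at most \(4/\gamma^2\) such pairs represent any one
value. Each popular value therefore has at least \(m/(2M^2)\)
representations with \(y\in D(x)\). There are \(\tO(mM)\) pairs of this
kind, so there are \(\tO(M^3)\) popular sums and differences.

Let \(\Gamma\) be the graph on \(C\) that joins two distinct elements if
their sum or their difference is popular. Every step in \(\Gamma\) applies
a map \(z\mapsto\pm z+j\) with \(j\) popular. Composing at most \(2L\)
steps yields \(n^{o(1)}\) maps of the form \(z\mapsto\pm z+j'\), and each
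of them sends at most two elements of \(X\) to other elements of \(X\). So
\(X\cap C\) contains \(n^{o(1)}\) short pairs. Let \(\cP\) be the family of
parts given by Lemma~\ref{lem:parts} for \(X\cap C\). By
Lemma~\ref{lem:container}(a) and~\eqref{eq:cheap},
\begin{equation}\label{eq:sidon-parts}
  \log F(n)\le H(X)+o(m)\le H(X^*)+o(m)
  \le\sum_{P\in\cP}\log(1+|P|)+o(m).
\end{equation}

\subsection{A weighted Erd\H{o}s--Tur\'an bound}

Put \(w(x)=|P|^{-1/2}\) if \(x\) lies in a part \(P\), and \(w(x)=0\) for
every other integer \(x\). For \(h\ge1\), let
\(\rho(h)=\sum_xw(x)w(x+h)\).

\begin{lemma}\label{lem:excess}
We have \(\sum_{h\ge1}(\rho(h)-1)_+=\tO(n/M)\).
\end{lemma}

\begin{proof}
An \emph{\(h\)-pair} is a set \(\{x,x+h\}\subseteq C\). Two different
\(h\)-pairs \(\{x,x+h\}\) and \(\{y,y+h\}\) are \emph{linked} if \(x-y\) is
a popular difference or \(x+y+h\) is a popular sum. Call \(\{x,x+h\}\)
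\emph{exceptional} if
\begin{enumerate}
\item[(i)] \(h\) is a popular difference, or \(2x\) or \(2(x+h)\) is a
popular sum; or
\item[(ii)] \(x\in D(x+h)\); or
\item[(iii)] \(D(x)\cup D(x+h)\) meets another \(h\)-pair that is not
linked to \(\{x,x+h\}\).
\end{enumerate}
Over all \(h\), there are \(\tO(M^3m)\) pairs of types (i) and (ii). For
type (iii), choose a point \(z\) of the pair and a point \(z'\in D(z)\) of
the other pair, in \(\tO(mM)\) ways. The two remaining points have either
the unpopular nonzero difference \(z-z'\) or the unpopular sum \(z+z'\),
which leaves at most \(2m/M^2\) choices for them. So there are \(\tO(n/M)\)
exceptional pairs, each contributing at most \(1\) to its \(\rho(h)\).

It remains to show that, for each \(h\), the unexceptional \(h\)-pairs
contribute at most \(1\) in total. Any two of them are linked. Otherwise,
as (ii) and (iii) fail, Lemma~\ref{lem:container}(b) would apply to
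\(y,y+h,x,x+h\) and place both pairs in \(X\) with positive probability.
They are also disjoint: if \(y=x+h\), then \(x-y=-h\) and \(x+y+h=2y\),
and neither is popular as (i) fails. So \(\Gamma\) contains a perfect
matching between any two of them. No edge of \(\Gamma\) joins different
parts, so the pairs that contribute to \(\rho(h)\) all have one point in
\(P\) and the other in \(P'\), for the same parts \(P\) and \(P'\),
possibly equal. Being disjoint, they number at most \(\min\{|P|,|P'|\}\),
and each contributes \((|P||P'|)^{-1/2}\).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sidon}]
Let \(\Phi=\sum_{P\in\cP}\sqrt{|P|}=\sum_xw(x)\) and
\(k=\lceil n/\log n\rceil\). As in Erd\H{o}s and Tur\'an~\cite{et}, consider
\(f(y)=\sum_{i=0}^{k-1}w(y-i)\). Its sum is \(k\Phi\) and it is supported
on at most \(n+k\) integers. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:excess},
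\[
  \frac{k^2\Phi^2}{n+k}\le\sum_yf(y)^2
  =k\sum_xw(x)^2+2\sum_{h=1}^{k-1}(k-h)\rho(h)
  \le k|C|+k^2+\tO(kn/M).
\]
The right side is \((1+o(1))k^2\), so \(\Phi\le(1+o(1))\sqrt n\).

Finally, \(\log(1+a)\le\frac12\sqrt a\,\log5\) for every positive integer
\(a\). This is a direct check for \(a\le4\), with equality at \(4\), and
\(\log(1+a)/\sqrt a\) decreases for \(a\ge4\), because there
\(2a/(1+a)<\ln(1+a)\). Hence~\eqref{eq:sidon-parts} gives
\[
  \log F(n)\le\tfrac12\Phi\log5+o(\sqrt n)
  \le\bigl(\tfrac12\log5+o(1)\bigr)\sqrt n.\qedhere
\]
\end{proof}

\section*{AI disclosure}

The proofs and the text of this paper were produced by Claude, an AI
system.

\begin{thebibliography}{99}
\small

\bibitem{ajkpv} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong,
Entropic independence: optimal mixing of down-up random walks,
\emph{Proc. STOC} (2022).

\bibitem{awerbuch} B.~Awerbuch, Complexity of network synchronization,
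\emph{J. ACM} 32 (1985), 804--823.

\bibitem{bms} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in
hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{bs} J.~Balogh and W.~Samotij, The number of \(K_{s,t}\)-free
graphs, \emph{J. London Math. Soc.} 83 (2011), 368--388.

\bibitem{brown} W.~G.~Brown, On graphs that do not contain a Thomsen graph,
\emph{Canad. Math. Bull.} 9 (1966), 281--285.

\bibitem{ce} P.~J.~Cameron and P.~Erd\H{o}s, On the number of sets of
integers with various properties, in \emph{Number Theory (Banff, 1988)},
de Gruyter, 1990, 61--79.

\bibitem{cs} M.~Campos and W.~Samotij, Towards an optimal hypergraph
container lemma, arXiv:2408.06617.

\bibitem{eldan} R.~Eldan, Taming correlations through entropy-efficient
measure decompositions with applications to mean-field approximation,
arXiv:1811.11530.

\bibitem{et} P.~Erd\H{o}s and P.~Tur\'an, On a problem of Sidon in additive
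number theory, and on some related problems, \emph{J. London Math. Soc.} 16
(1941), 212--215.

\bibitem{furedi} Z.~F\"uredi, An upper bound on Zarankiewicz' problem,
\emph{Combin. Probab. Comput.} 5 (1996), 29--33.

\bibitem{furedilower} Z.~F\"uredi, New asymptotics for bipartite Tur\'an
numbers, \emph{J. Combin. Theory Ser. A} 75 (1996), 141--144.

\bibitem{kw} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs
without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{klrs} Y.~Kohayakawa, S.~J.~Lee, V.~R\"odl and W.~Samotij, The
number of Sidon sets and the maximum size of Sidon sets contained in a
sparse random set of integers, \emph{Random Structures Algorithms} 46
(2015), 1--25.

\bibitem{kst} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of
K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{ks} G.~Kozma and W.~Samotij, Lower tails via relative entropy,
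arXiv:2104.04850.

\bibitem{montanari} A.~Montanari, Estimating random variables from random
sparse observations, \emph{European Trans. Telecommun.} 19 (2008),
385--403.

\bibitem{ms} R.~Morris and D.~Saxton, The number of \(C_{2\ell}\)-free
graphs, \emph{Adv. Math.} 298 (2016), 534--580.

\bibitem{rt} P.~Raghavendra and N.~Tan, Approximating CSPs with global
cardinality constraints using SDP hierarchies, \emph{Proc. SODA} (2012).

\bibitem{ruzsa} I.~Z.~Ruzsa, Solving a linear equation in a set of
integers~I, \emph{Acta Arith.} 65 (1993), 259--282.

\bibitem{st} D.~Saxton and A.~Thomason, Hypergraph containers,
\emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{stonline} D.~Saxton and A.~Thomason, Online containers for
hypergraphs, with applications to linear equations, \emph{J. Combin. Theory
Ser. B} 121 (2016), 248--283.

\bibitem{yangc4} T.~Yang, The number of \(C_4\)-free graphs,
arXiv:2610.39595.

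\bibitem{yang} T.~Yang, Hypergraph containers with deferred constraints,
arXiv:2611.39808.

\end{thebibliography}

\end{document}
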